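\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bv}{\mathbf v}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\tm}{\mathsf t}

\begin{document}
\title{Averaged large deviations in the path space for Markov jump processes in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markov jump processes in a mixing, locally stationary random medium, and prove that the law of the trajectory, averaged over the medium, satisfies the large deviation principle in the path space. The result holds in every dimension and covers convolution type generators as well as the classical random walk in a random environment. In general the rate function is not the time integral of a Lagrangian. It is an integral over the trace of the path with respect to length, and the cost at a point depends jointly on all the velocities with which the path crosses that point. We also determine the upper large deviations, over the medium, of the solutions of the associated nonlocal Hamilton--Jacobi equation.
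\end{abstract}

\section{Introduction}

Our aim is to find the probability, averaged over a random medium, that a jump process in this medium follows a given macroscopic curve. The processes $X^\eps$ in question have generators
\begin{equation}\label{gen}
A^\eps u(x)=\frac1\eps\int \Lambda\Big(x,x+\eps z,\frac x\eps,\frac x\eps+z\Big)\big(u(x+\eps z)-u(x)\big)\,\nu(dz).
\end{equation}
Here $\eps$ is the scale of the microstructure, $\nu$ is a jump distribution with light tails on $\R^d$ or $\Z^d$, and $\Lambda(x,y,\xi,\eta)$ is a positive random field, stationary in the fast variables $\xi,\eta$. Discrete time is allowed too.

For deterministic $\Lambda$ periodic in $\xi$ and $\eta$, Piatnitski, Pirogov and Zhizhina \cite{PPZ} proved the large deviation principle (LDP) in the path space, with a rate function of the form
\begin{equation}\label{action}
\int_0^T L(\gamma(t),\dot\gamma(t))\,dt .
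\end{equation}
The same form appears in the Wentzell--Freidlin theory \cite{FW} and for diffusions in locally periodic media \cite{FS}.

In a random medium one can either fix the medium (the quenched law) or average over it. Quenched LDPs for the position of a random walk in a random environment were obtained in \cite{GdH,Ze,Va}. For diffusions see \cite{KRV}, and for the homogenization of nonlocal Hamilton--Jacobi--Bellman equations see \cite{JZ}. The averaged LDP for the position was proved by Comets, Gantert and Zeitouni \cite{CGZ} on $\Z$, by Varadhan \cite{Va} for i.i.d.\ environments on $\Z^d$, and by Rassoul-Agha \cite{RA} for mixing Gibbs environments. Its rate function was studied in \cite{PZ,Yi,YZ,DRSZ}.

These averaged results do not describe the macroscopic shape of the trajectory, and the trajectorial LDP of \cite{CGZ} is a quenched one. We know of no averaged LDP in the path space, even for the nearest neighbour walk in an i.i.d.\ environment. The obstacle is the memory of the averaged process. A rare passage is made partly by the particle and partly by an atypical strip of the medium. The strip is still there if the particle comes back.

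We prove the averaged LDP and identify the effect of this memory (Theorem \ref{t_main}). If $\gamma$ is absolutely continuous, then almost every point $x$ of its trace, with respect to the length measure $\HH$, is crossed finitely many times, with collinear velocities $v_1(x),\dots,v_{N(x)}(x)$. The rate function is
\begin{equation}\label{intro_rate}
I(\gamma)=\int_{\gamma([0,T])}\Phi\big(x,(v_1(x),\dots,v_{N(x)}(x))\big)\,\HH(dx)+\int_{\{\dot\gamma=0\}}W(\gamma(t))\,dt .
\end{equation}
Here $\Phi$ is the cost, per unit length, of $N$ straight passages through one and the same medium, and $W$ is the rate of escape from the best possible trap.

On simple curves \eqref{intro_rate} reduces to \eqref{action}, but in general it does not. For the uniformly elliptic nearest neighbour walk in an i.i.d.\ environment on $\Z^d$, $d\ge2$, it has the form \eqref{action} only if the environment is deterministic. For instance, running $n$ times at full speed around a square costs $-\log\bE\,\omega(0,e)^n$ per unit length of the side with direction $e$, where $\omega(0,e)$ is the probability of the step $e$. The averaged LDP for the position follows by contraction. We thus recover Varadhan's theorem and extend it to continuous space, unbounded jumps and inhomogeneous media.

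The proof gives all positive moments of the quenched probabilities. From them we obtain the rate of the upper large deviations in the homogenization of the nonlocal Hamilton--Jacobi equation associated with \eqref{gen} (Theorem \ref{t_tail}).

Several ideas come from earlier work. In dimension one, the balance between the entropy of the medium and the quenched cost is in \cite{CGZ}. That deviations of a random metric at this speed are carried by a network of curves, and paid for by length, was shown for the directed landscape in \cite{DDV} and for first passage percolation in \cite{Ve}. Functionals like the first term of \eqref{intro_rate} are the energies of branched transport \cite{BCM}. We use subadditivity under asymptotic decoupling, in the spirit of \cite{Pf}, and a covering argument akin to the blow-up method of \cite{FM}. Unlike \cite{PPZ}, we need $\Lambda$ to be continuous in the fast variables; on $\Z^d$ this is no restriction.

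Section \ref{s_setup} lists the assumptions. In Section \ref{s_indep} we compare our processes with a process with independent increments. Section \ref{s_frozen} treats straight passages in a medium with frozen slow variables, and defines $\Phi$ and $W$. The LDP in the path space is proved in Section \ref{s_path}, and the result on the Hamilton--Jacobi equation in Section \ref{s_tail}. The last section gives the properties of the rate function and two examples.

\section{Problem setup}\label{s_setup}

Let $\G$ be $\R^d$ or $\Z^d$, $d\ge1$. We write $B(c,R)$ for a closed ball, $[\xi]$ for a point of $\Z^d$ nearest to $\xi$, and $\|\cdot\|$ for the uniform norm on $[0,T]$. The probability measure $\nu$ on $\G$ is assumed to satisfy
\begin{gather}
\int e^{c|z|}\,\nu(dz)<\infty\quad\text{for all }c>0,\label{A1}\\
\text{the non-empty finite sums of points of $\operatorname{supp}\nu$ are dense in $\G$.}\label{A2}
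\end{gather}

\begin{remark}\rm
The kernels of \cite{PPZ} are admissible. They decay superexponentially and charge every open half-space bounded by a hyperplane through $0$. Hence, if $z$ is in the closed semigroup generated by $\operatorname{supp}\nu$, then $-z=\sum c_iz_i$ with $c_i\ge0$, $z_i\in\operatorname{supp}\nu$. By Dirichlet's theorem there is $n\ge2$ for which all $nc_i$ are as close as we wish to integers $k_i\ge0$, and then $(n-1)z+\sum k_iz_i$ is close to $-z$. So the semigroup is a closed group of positive measure, that is, $\R^d$.
\end{remark}

The random field $\Lambda(x,y,\xi,\eta)$, $x,y\in\R^d$, $\xi,\eta\in\G$, is defined on a probability space $(\Omega,\bP)$ with expectation $\bE$. We assume that
\begin{gather}
0<\Lambda^-\le\Lambda\le\Lambda^+<\infty,\label{A3}\\
\text{$\Lambda$ is uniformly continuous, with a non-random modulus,}\label{A4}\\
\text{the law of $\Lambda$ is invariant under $(\xi,\eta)\mapsto(\xi+k,\eta+k)$, $k\in\Z^d$.}\label{A5}
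\end{gather}
Let $\mathcal F(U)$ be the $\sigma$-algebra generated by the values of $\Lambda$ with $\xi,\eta\in U$. The mixing condition is as follows. For every $\sigma>0$ there is a function $\psi_\sigma(R)=o(R)$ such that, for all large $R$ and all $c$,
\begin{equation}\label{mix}
e^{-\psi_\sigma(R)}\,\bP(E)\bP(E')\le\bP(E\cap E')\le e^{\psi_\sigma(R)}\,\bP(E)\bP(E')
\end{equation}
whenever $E\in\mathcal F(B(c,R))$ and $E'\in\mathcal F(\G\setminus B(c,(1+\sigma)R))$. Every medium with a finite range of dependence satisfies \eqref{mix}, and so does a deterministic periodic medium.

We use \eqref{mix} in an iterated form. Suppose that each of finitely many balls $B(c_j,R_j)$, after dilation by $1+\sigma$, misses the others. Then the joint law of random variables measurable with respect to the $\mathcal F(B(c_j,R_j))$ lies between $\exp(\mp\sum_j\psi_\sigma(R_j))$ times the product of their laws.

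For $\omega\in\Omega$, let $\PP^\omega$ be the law of the process $X^\eps$ on $\eps\G$ with generator \eqref{gen}. It starts at a non-random point that tends to $x_0$ as $\eps\to0$. The \emph{averaged law} is $\bE\,\PP^\omega(\cdot)$. The path space $\mathbf D=\mathbf D([0,T];\R^d)$ carries the Skorokhod topology. At a continuous path, uniform balls form a base of neighbourhoods.

In the \emph{discrete time} version, $\Lambda$ does not depend on $y$, and $\Lambda(x,\xi,\xi+z)\nu(dz)$ is a probability measure. It is the law of the step $z$, made at the times $\eps,2\eps,\dots$. This includes uniformly elliptic walks on $\Z^d$ in an i.i.d.\ environment. We treat both versions together. In discrete time the Markov property is applied at the nearest integer microscopic times; the resulting $O(1)$ changes are absorbed by the tolerances below.

\section{Comparison with a process with independent increments}\label{s_indep}

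In this section a \emph{medium} is any measurable function $\Lambda'(\xi,\eta)$ with values in $[\Lambda^-,\Lambda^+]$, normalized as above if time is discrete. We denote by $\PP'_\xi$ the law of the process $Y$ on $\G$ that starts at $\xi$ and jumps according to $\Lambda'(\xi,\xi+z)\nu(dz)$. The process $\eps^{-1}X^\eps(\eps\,\cdot)$ is of this kind.

Let $\Q_\xi$ correspond to $\Lambda'\equiv1$. Let $L^\circ$ be the Legendre transform of $\int(e^{\lambda\cdot z}-1)\nu(dz)$ in continuous time, and of $\log\int e^{\lambda\cdot z}\nu(dz)$ in discrete time. It is convex, lower semicontinuous, superlinear and finite near $0$. It is known that under $\Q$ the rescaled process satisfies the LDP in $\mathbf D$; see \cite{Pu} and \cite[Theorem 5.1.2]{DZ}. Its rate function is good, and equals
$$
I^\circ(\gamma)=\int_0^TL^\circ(\dot\gamma(t))\,dt
$$
if $\gamma$ is absolutely continuous with $\gamma(0)=x_0$, and $+\infty$ otherwise.

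If $N_t$ is the number of jumps up to time $t$, then on $[0,t]$
\begin{equation}\label{dens}
\frac{d\PP'_\xi}{d\Q_\xi}=\prod_{\text{jumps}}\Lambda'(Y_{u-},Y_u)\,\exp\int_0^t\!\!\int\big(1-\Lambda'(Y_u,Y_u+z)\big)\nu(dz)\,du .
\end{equation}
In discrete time the exponential factor equals $1$.

\begin{lemma}\label{l_comp}
There is $C_0$ such that, for every medium and every event $A$ determined by the path on $[0,t]$,
$$
e^{-C_0t}\,\Q_\xi(A)^2\le\PP'_\xi(A)\le e^{C_0t}\,\Q_\xi(A)^{1/2}.
$$
\end{lemma}
\begin{proof}
The density \eqref{dens} and its inverse are at most $e^{C(N_t+t)}$. So their squares have $\Q$-expectation at most $e^{C't}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{l_stab}
For any $\ka,M>0$ there is $\beta>0$ with the following property. Suppose that two media and a set $U\subset\G$ satisfy
$$
|\Lambda'-\Lambda''|(\xi,\eta)\le\beta,\qquad\int|\Lambda'-\Lambda''|(\xi,\xi+z)\,\nu(dz)\le\beta\qquad(\xi,\eta\in U).
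$$
Let $t\ge1$, and let $A$ be an event determined by the path on $[0,t]$, on which this path stays in $U$. Then
$\PP'_\xi(A)\le e^{\ka t}\,\PP''_\xi(A)+e^{-Mt}$.
\end{lemma}
\begin{proof}
Choose $K$ such that $\PP'_\xi(N_t>Kt)\le e^{-Mt}$ for all media and all $t\ge1$. On $A\cap\{N_t\le Kt\}$ we have $d\PP'_\xi/d\PP''_\xi\le(1+\beta/\Lambda^-)^{Kt}e^{\beta t}$ by \eqref{dens}.
\end{proof}

The next lemma allows us to \emph{steer} the process to a given point at a cost proportional to the distance.

\begin{lemma}\label{l_steer}
For every $\rho\in(0,\frac12]$ there is $C_\rho\ge1$ with the following property. Let $\xi,\zeta\in\G$ and $n=1+|\xi-\zeta|$, and let $\tau$ be the first positive integer time with $|Y_\tau-\zeta|<\rho$. Then, for every medium,
$$
\PP'_\xi\Big(\tau\le C_\rho n,\ \sup_{u\le\tau}|Y_u-\xi|\le C_\rho n\Big)\ge e^{-C_\rho n}.
$$
\end{lemma}
\begin{proof}
By \eqref{A2} and compactness there are $k_0,R_0$ and $q>0$ such that every $w\in\G$ with $|w|\le2$ has an integer $k\in[1,k_0]$ with
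$$
\Q_0\Big(|Y_k-w|<\rho,\ \sup_{u\le k}|Y_u|\le R_0\Big)\ge q .
$$
By Lemma \ref{l_comp} the increments of $Y$ have the same property in every medium, with a smaller $q$. Join $\xi$ to $\zeta$ by at most $Cn$ steps of length at most $1$ in $\G$. Using the Markov property, pass successively from the $\rho$-neighbourhood of each point of this chain to that of the next one.
\end{proof}

\section{Environment with frozen slow variables}\label{s_frozen}

Fix $x\in\R^d$, and let $\PP^{x,\omega}_\xi$ be the law of $Y$ in the medium $\Lambda(x,x,\xi,\eta)$.

\subsection{Straight passages}

For $v\in\R^d$, $t,\delta>0$ and $c\in\Z^d$ consider the tube
$$
A(v,t,\delta,c)=\Big\{\sup_{0\le u\le t}\big|Y_u-c-(u-t/2)v\big|<\delta t\Big\}
$$
and the random variable
$$
p^x(v,t,\delta,c)=\sup_{\xi\in\G}\PP^{x,\omega}_\xi\big(A(v,t,\delta,c)\big).
$$
By \eqref{dens} the probability is lower semicontinuous in $\xi$, so the supremum may be taken over a countable set. The law of $p^x$ does not depend on $c$.

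Put $M(v)=2L^\circ(v)+C_0+1$. If $L^\circ(v)<\infty$, then Lemma \ref{l_comp} and the LDP under $\Q$ give
\begin{equation}\label{plow}
p^x(v,t,\delta,c)\ge e^{-M(v)t}\qquad\text{for all $x,c,\omega$ and $t\ge t_0(v,\delta)$.}
\end{equation}

The variable $p^x$ is almost local. Define $\tilde p^x$ in the same way, but with all jumps that leave the ball $U=B(c,t|v|/2+2\delta t)$ suppressed; in discrete time put $\tilde p^x=p^x$. Then $\tilde p^x$ is $\mathcal F(U)$-measurable. Inside the tube the suppressed jumps have total rate at most $\Lambda^+\nu(|z|\ge\delta t)$. Hence, by \eqref{A1} and \eqref{dens},
\begin{equation}\label{local}
p^x\le\tilde p^x\le2p^x\qquad\text{for }t\ge t_0(\delta).
\end{equation}

A long passage can be assembled from short ones, for each $\omega$.

\begin{lemma}\label{l_chain}
Let $L^\circ(v)<\infty$ and $\delta',\ka>0$. There is $\sigma_0\in(0,1)$ such that the following holds for $0<\delta\le\sigma\le\sigma_0$, all large $s$, and all $t\ge t_0(s)$. For all $x,c,\omega$,
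$$
p^x(v,t,\delta',c)\ge e^{-\ka t}\prod_{k=1}^Kp^x(v,s,\delta,c_k),
$$
where $K=\lceil t/s\rceil$ and $c_k=c+\big[(k-\frac{K+1}2)(1+\sigma)sv\big]$.
\end{lemma}
\begin{proof}
We may assume that $\ka$ is small compared with $\delta'/(1+|v|)$. It is enough to obtain the factor $e^{-4\ka t}$. Let $A_k$ be the $k$-th short tube and $p_k$ the $k$-th factor. Choose $\xi_k$ with $\PP^{x,\omega}_{\xi_k}(A_k)\ge p_k/2$.

Take $\beta$ from Lemma \ref{l_stab} for $\ka$ and $M(v)+1$. Choose $\rho\le\frac12$ such that shifting both fast variables by a vector $w\in\G$, $|w|<\rho$, changes $\Lambda$ by at most $\beta$. For such $w$ and large $s$, Lemma \ref{l_stab} and \eqref{plow} yield
\begin{equation}\label{shift}
\PP^{x,\omega}_{\xi_k+w}(Y-w\in A_k)\ge e^{-\ka s}\big(p_k/2-e^{-(M(v)+1)s}\big)\ge e^{-2\ka s}p_k .
\end{equation}

Start the process at $\xi_1$ and let it perform $K$ rounds. In round $k$ it is first steered into the $\rho$-neighbourhood of $\xi_k$, and then realizes the event in \eqref{shift}. The distance to be steered is at most $\sigma s|v|+2\delta s+O(1)$. So, if $\sigma_0$ is small, the steering of Lemma \ref{l_steer} lasts at most $\ka s$, has range at most $\ka s$, and has probability at least $e^{-\ka s}$. By the strong Markov property all rounds succeed with probability at least $e^{-3\ka Ks}\prod p_k\ge e^{-4\ka t}\prod p_k$.

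Each round lasts between $s$ and $(1+\ka)s$, so the rounds cover $[0,t]$. During round $k$ the process is within $O(s)$ of $c_k$. If a time $u\le t$ falls in round $k$, then $|ks-u|\le\ka t+2s$, and therefore
$$
|Y_u-c-(u-t/2)v|\le2|v|(\ka+\sigma)t+O(s).
$$
This is less than $\delta't$ if $\sigma_0$ is small and $t$ is large.
\end{proof}

\subsection{The cost of a family of passages}

Let $\bv=(v_1,\dots,v_N)$ be a finite family of non-zero collinear vectors. Repetitions and opposite directions are allowed. Put $\tm(\bv)=\sum_i|v_i|^{-1}$ and
$$
Z^x(\bv,\ell,\delta,c)=\prod_{i=1}^Np^x\big(v_i,\ell/|v_i|,\delta,c\big).
$$
All $N$ tubes surround the same segment of length $\ell$. We define $\tilde Z^x$ likewise from $\tilde p^x$, so that $Z^x\le\tilde Z^x\le2^NZ^x$ for large $\ell$. For $\theta>0$ let
\begin{equation}\label{Phi}
\begin{gathered}
a_\theta(\ell,\delta)=-\frac1\ell\log\bE\,Z^x(\bv,\ell,\delta,0)^\theta,\\
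\Phi_\theta(x,\bv)=\lim_{\delta\downarrow0}\ \liminf_{\ell\to\infty}a_\theta(\ell,\delta).
\end{gathered}
\end{equation}
The limit in $\delta$ is an increasing one. We write $\Phi=\Phi_1$. Lemma \ref{l_comp} and the LDP under $\Q$ give
\begin{equation}\label{Phibounds}
\theta\sum_i\frac{\frac12L^\circ(v_i)-C_0}{|v_i|}\le\Phi_\theta(x,\bv)\le\theta\sum_i\frac{2L^\circ(v_i)+C_0}{|v_i|}.
\end{equation}

Assume that all $L^\circ(v_i)$ are finite. Apply Lemma \ref{l_chain} to each $v_i$, with $s=\ell/|v_i|$ and $t=R/|v_i|$. The number $K=\lceil R/\ell\rceil$ and the set of centres $c_k$ are the same for all $i$. Therefore
\begin{equation}\label{chain}
Z^x(\bv,R,\delta',c)\ge e^{-\ka R\,\tm(\bv)}\prod_{k=1}^KZ^x(\bv,\ell,\delta,c_k).
\end{equation}
When using \eqref{chain} we always take $\delta\le\sigma\min_i|v_i|/16$. Then $\tilde Z^x(\bv,\ell,\delta,c_k)$ depends only on the medium in $B(c_k,(\frac12+\frac\sigma8)\ell)$. For large $\ell$ each of these balls, dilated by $1+\frac\sigma2$, misses the others. So the factors can be decoupled by \eqref{mix}, at the price of $e^{o(\ell)}$ each.

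\begin{proposition}\label{p_Phi}
The function $\Phi_\theta$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\limsup_{\ell\to\infty}a_\theta(\ell,\delta)\le\Phi_\theta(x,\bv)$ for every $\delta>0$. Thus $\liminf$ can be replaced by $\limsup$ in \eqref{Phi}.
\item[\rm(ii)] $\Phi_\theta$ is non-negative, non-decreasing and concave in $\theta$, and Borel in $(x,\bv)$.
\item[\rm(iii)] $\Phi(x,\bv)\ge\Phi(x,v_1)+\sum_{i\ge2}\inf_{\theta>0}\theta^{-1}\Phi_\theta(x,v_i)$.
\item[\rm(iv)] If $d\ge2$, then $\Phi_\theta(x,\bv'\cup\bv'')\le\Phi_\theta(x,\bv')+\Phi_\theta(x,\bv'')$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{Phibounds} we may assume that all $L^\circ(v_i)$ are finite.

(i) Raise \eqref{chain} to the power $\theta$, take expectations and decouple. This gives
$$
\limsup_{R\to\infty}a_\theta(R,\delta')\le\theta\ka\,\tm(\bv)+a_\theta(\ell,\delta)+o(1),
$$
where $o(1)\to0$ as $\ell\to\infty$. Take the lower limit in $\ell$, and then let $\ka\to0$.

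(ii) The functions $a_\theta(\ell,\delta)$ have these properties, and the limits in \eqref{Phi} preserve them. By (i) the limits may be taken along sequences.

(iii) If $\sum\theta_i^{-1}=1$, H\"older's inequality gives $\Phi(x,\bv)\ge\sum_i\theta_i^{-1}\Phi_{\theta_i}(x,v_i)$. Let $\theta_1\downarrow1$.

(iv) Given $\ell$, choose $c'\in\Z^d$ with $|c'|\le4\ell$ at distance at least $3\ell$ from the line spanned by the velocities. For large $R$ we have $Z^x(\bv'',R,2\delta',0)\ge Z^x(\bv'',R,\delta',c')$. Apply \eqref{chain} to $\bv'$ with $c=0$ and to $\bv''$ with $c=c'$. All $2K$ factors can be decoupled. Now let $R\to\infty$, then $\ell\to\infty$ using (i), then $\ka\to0$ and $\delta'\to0$.
\end{proof}

\begin{remark}\rm
By the Gibbs variational principle, $\ell\,a_1(\ell,\delta)$ is the infimum, over laws $\bP'$ of the medium, of the relative entropy $H(\bP'|\bP)$ plus the sum of the mean quenched costs $-\bE'\log p^x(v_i,\ell/|v_i|,\delta,0)$. The entropy is paid once, however many passages there are.
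\end{remark}

\subsection{The cost of waiting}

A trap of bounded size has a probability that does not depend on $\eps$. For this reason the cost of waiting is defined by the best medium, as for lattice walks \cite{Va,DRSZ}:
\begin{equation}\label{W}
W(x)=\lim_{\delta\downarrow0}\ \liminf_{t\to\infty}\Big(-\frac1t\log\operatorname*{ess\,sup}_\omega p^x(0,t,\delta,0)\Big).
\end{equation}
We have $0\le W\le M(0)$. By Lemma \ref{l_stab} and \eqref{plow}, $W$ is continuous.

\begin{lemma}\label{l_trap}
For any $x$ and $\delta',\ka>0$ there are $R_0$, $t_0$ and an event $\mathcal T\in\mathcal F(B(0,R_0))$ with $\bP(\mathcal T)>0$, on which
$$
p^x(0,t,\delta',0)\ge e^{-(W(x)+3\ka)t}\qquad\text{for all }t\ge t_0 .
$$
\end{lemma}
\begin{proof}
Use Lemma \ref{l_chain} with $v=0$ and $c=0$, so that all $c_k=0$. By \eqref{W} there are arbitrarily large $s$ for which
$\mathcal T=\{\tilde p^x(0,s,\delta,0)>e^{-(W(x)+\ka)s}\}$ has positive probability. On $\mathcal T$,
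$$
p^x(0,t,\delta',0)\ge e^{-\ka t}\big(\tfrac12e^{-(W(x)+\ka)s}\big)^{\lceil t/s\rceil},
$$
and the claim follows if $s$ is large enough.
\end{proof}

\section{Large deviation principle in the path space}\label{s_path}

\subsection{The rate function}

Let $\gamma$ be absolutely continuous, and let $\Gamma=\gamma([0,T])$. We use the following classical facts; see \cite[Chapter 2]{AFP}. The area formula states that, for Borel $f\ge0$,
\begin{equation}\label{area}
\int_0^Tf(t)|\dot\gamma(t)|\,dt=\int_\Gamma\ \sum_{t:\,\gamma(t)=x}f(t)\ \HH(dx).
\end{equation}
Since $\Gamma$ is rectifiable and has finite length, every $f\in L^1(\Gamma,\HH)$ satisfies
\begin{equation}\label{leb}
\lim_{r\to0}\frac1{2r}\int_{\Gamma\cap B(x,r)}f\,d\HH=f(x)\qquad\text{for $\HH$-a.e.\ }x\in\Gamma .
\end{equation}
Finally, the Vitali--Besicovitch covering theorem holds for the restriction of $\HH$ to $\Gamma$.

\begin{lemma}\label{l_geom}
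For $\HH$-a.e.\ $x\in\Gamma$ the set $\gamma^{-1}(x)$ is a finite subset of $(0,T)$, and the derivatives $\dot\gamma(t)$, $t\in\gamma^{-1}(x)$, exist and are non-zero and collinear.
\end{lemma}
\begin{proof}
By \eqref{area}, almost every point has finitely many preimages, and the times at which $\dot\gamma$ is zero or undefined have an image of length zero. Suppose that two velocities at $x$ are not collinear. Then four arcs of $\Gamma$ leave $x$ inside four cones that meet only at $x$. Hence $\HH(\Gamma\cap B(x,r))\ge4r$ for small $r$. By \eqref{leb} with $f=1$, this happens only on a null set.
\end{proof}

Denote the family of these velocities by $\bv_\gamma(x)$. For $\theta>0$ define
\begin{equation}\label{rate}
I_\theta(\gamma)=\int_\Gamma\Phi_\theta\big(x,\bv_\gamma(x)\big)\,\HH(dx)+\theta\int_{\{\dot\gamma=0\}}W(\gamma(t))\,dt
\end{equation}
if $\gamma$ is absolutely continuous and $\gamma(0)=x_0$. Otherwise put $I_\theta(\gamma)=+\infty$. We write $I=I_1$. By \eqref{Phibounds} and \eqref{area} there is $C$ such that
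\begin{equation}\label{Ibounds}
\theta\big(\tfrac12I^\circ-CT\big)\le I_\theta\le\theta\big(2I^\circ+CT\big).
\end{equation}

\subsection{Reduction to straight passages}

Fix $\gamma$ with $I^\circ(\gamma)<\infty$, a finite set $\Theta\subset(0,\infty)$ and $\alpha_0>0$. Write \eqref{rate} as $I_\theta(\gamma)=\mathcal V_\theta+\theta\mathcal W$. The symbol $o_\ka$ stands for non-random quantities that are bounded in absolute value by a function of $\ka$, independent of $\eps$, which tends to zero with $\ka$.

\begin{proposition}\label{p_red}
For every small $\ka>0$ there exist finitely many disjoint balls $B_j=B(x_j,r_j)$, collinear families $\bv^j$, numbers $\delta_j,\alpha>0$, and a finite set of points $y$ outside the balls, for which the following holds. Put
$$
\ell_j=2(1-\ka)r_j,\qquad Z_j^\eps=Z^{x_j}\big(\bv^j,\ell_j/\eps,\delta_j,[x_j/\eps]\big).
$$
\begin{enumerate}
\item[\rm(a)] For $\theta\in\Theta$, the sum $\sum_j\ell_j\Phi_\theta(x_j,\bv^j)$ and all limit points, as $\eps\to0$, of $-\eps\sum_j\log\bE(Z_j^\eps)^\theta$ equal $\mathcal V_\theta+o_\ka$. The variable $\tilde Z_j^\eps$ depends only on the medium in $B([x_j/\eps],(1-\frac\ka2)r_j/\eps)$.
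\item[\rm(b)] For small $\eps$, almost surely,
$$
\PP^\omega(\|X^\eps-\gamma\|<\alpha)\le e^{-(\mathcal W+o_\ka)/\eps}\prod_jZ_j^\eps .
$$
\item[\rm(c)] For each $y$ there is an event of positive probability that depends on a bounded part of the medium. Let $\mathcal T^\eps$ be the intersection of these events, shifted by $[y/\eps]$. For small $\eps$, on $\mathcal T^\eps$,
$$
\PP^\omega(\|X^\eps-\gamma\|<\alpha_0)\ge e^{-(\mathcal W+o_\ka)/\eps}\prod_jZ_j^\eps .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Tolerances.}
Choose a compact set $S\subset\{t\in(0,T):\dot\gamma(t)=0\}$ that misses at most $\ka$ of the measure of $\{\dot\gamma=0\}$. The set $\gamma(S)$ is compact and has length zero. Let $\mathcal G$ consist of the functions $\tm(\bv_\gamma(x))$ and $\Phi_\theta(x,\bv_\gamma(x))$, $\theta\in\Theta$. They are integrable on $\Gamma$, by \eqref{area} and \eqref{Phibounds}.

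Call $x\in\Gamma\setminus\gamma(S)$ \emph{regular} if the conclusion of Lemma \ref{l_geom} holds at $x$, $L^\circ$ is finite on $\bv_\gamma(x)$, and \eqref{leb} holds for $f=1$ and for all $f\in\mathcal G$. Almost every point of $\Gamma$ is regular.

If $L^\circ(v)<\infty$, let $\beta(v)$ be given by Lemma \ref{l_stab} for $\ka$ and $M(v)+1$. Choose $\rho(v)\le\frac12$ such that a shift of the fast variables by less than $\rho(v)$ changes $\Lambda$ by at most $\beta(v)/4$. Put $C(v)=C_{\rho(v)}$.

For regular $x$ choose $\delta=\delta(x)$ so small that, for all $v\in\bv_\gamma(x)$ and $\theta\in\Theta$,
\begin{equation}\label{delta}
\delta\le\frac{\ka|v|}8,\qquad\delta\le\frac\ka{4C(v)},\qquad\liminf_{\ell\to\infty}a_\theta(\ell,\delta)\ge\Phi_\theta(x,\bv_\gamma(x))-\ka .
\end{equation}
For $y\in\gamma(S)$ choose $\delta(y)\le\ka/(4C(0))$ such that the lower limit in \eqref{W} exceeds $W(y)-\ka$.

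\smallskip
\emph{Step 2. Covering.}
A \emph{piece} is an interval $J=[t-\frac h2,t+\frac h2]\subset(0,T)$ such that $t\in S$ or $\gamma(t)$ is regular. With it we associate $x=\gamma(t)$, $v=\dot\gamma(t)$ and $\delta=\delta(x)$. We require that
\begin{equation}\label{piece}
|\gamma(u)-x-(u-t)v|\le\frac{\delta h}2\quad(u\in J),\qquad h(|v|+3)\le\frac{\alpha_0}4,
\end{equation}
and that moving each slow variable by at most $h(|v|+3)$ changes $\Lambda$ by at most $\beta(v)/4$. For given $t$ all this holds if $h$ is small.

Let $x$ be regular and $r$ small, and put $\ell=2(1-\ka)r$. The intervals of lengths $\ell/|\dot\gamma(t)|$ centred at the times $t\in\gamma^{-1}(x)$ are then disjoint pieces. By \eqref{delta} and \eqref{piece} their images lie in $B(x,r)$. Moreover, for small $r$ this ball misses $\gamma(S)$, and
$$
\HH(\Gamma\cap B(x,r))\ge r,\qquad\Big|2rf(x)-\int_{\Gamma\cap B(x,r)}f\,d\HH\Big|\le\ka r\quad(f\in\mathcal G).
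$$
By the covering theorem we can select finitely many disjoint balls $B_j$ of this kind, such that the integral of each $f\in\mathcal G$ over the rest of $\Gamma$ is at most $\ka$. Put $\bv^j=\bv_\gamma(x_j)$ and $\delta_j=\delta(x_j)$. Since $\sum r_j\le\HH(\Gamma)$,
\begin{equation}\label{riem}
\sum_j\ell_jf(x_j)=\int_\Gamma f\,d\HH+o_\ka\qquad(f\in\mathcal G).
\end{equation}
Together with \eqref{delta} and Proposition \ref{p_Phi}(i), this proves (a).

We call the pieces just selected \emph{passages}. They are disjoint from one another and from $S$. By \eqref{riem} and \eqref{area}, their total length is $|\{\dot\gamma\ne0\}|+o_\ka$.

Next, apply the Vitali theorem on the line to $S$. It gives finitely many disjoint \emph{waiting pieces} $J_k$, centred at points $t_k\in S$ and disjoint from the passages. We can arrange that their union differs from $S$ by a set of measure at most $2\ka$, and that $W\circ\gamma$ varies by at most $\ka$ on each of them. With $y_k=\gamma(t_k)$,
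\begin{equation}\label{wait}
\sum_k|J_k|\,W(y_k)=\mathcal W+o_\ka .
\end{equation}
The distinct points among the $y_k$ are the points $y$ of the statement. The complement of all the pieces in $[0,T]$ is a finite union of intervals, the \emph{gaps}, of total length $o_\ka$. Let $\alpha$ be the minimum of $\delta h/4$ over all pieces.

\smallskip
\emph{Step 3. Freezing.}
For a piece put $A=A(v,h/\eps,\delta,[x/\eps])$ and $p_J=p^x(v,h/\eps,\delta,[x/\eps])$. The product of the $p_J$ over all passages is $\prod_jZ_j^\eps$. Let $\PP^{\eps}_\xi$ be the quenched law of $\eps^{-1}X^\eps(\eps\,\cdot)$ started at $\xi$.

Consider the true medium, with its argument shifted by some $w\in\G$, $|w|<\rho(v)$. At points of the tube, and for jumps of length at most $h/\eps$ or within the tube, it differs from the frozen medium by at most $\beta(v)/2$. Longer jumps have $\nu$-measure $o(1)$. So Lemma \ref{l_stab} applies in both directions. Combined with \eqref{plow}, it gives for small $\eps$ and all $\omega$
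\begin{equation}\label{frz1}
\sup_\xi\PP^\eps_\xi(A)\le2e^{\ka h/\eps}p_J .
\end{equation}
It also gives a point $\xi_J$, within $\delta h/\eps$ of the beginning of the axis of the tube, such that
\begin{equation}\label{frz2}
\PP^\eps_{\xi_J+w}(Y-w\in A)\ge\tfrac14e^{-\ka h/\eps}p_J\qquad\text{for all }w\in\G,\ |w|<\rho(v).
\end{equation}

\smallskip
\emph{Step 4. Proof of} (b).
If $\|X^\eps-\gamma\|<\alpha$, then by \eqref{piece} the microscopic path realizes the event $A$ on every piece. Apply the Markov property at the beginnings of the pieces, and use \eqref{frz1}. For a waiting piece, the choice of $\delta(y_k)$ gives $p_{J_k}\le\exp(-(W(y_k)-\ka)|J_k|/\eps)$ almost surely. Now (b) follows from \eqref{wait}.

\smallskip
\emph{Step 5. Proof of} (c).
For each $y$ take the event of Lemma \ref{l_trap} with $\delta'=\delta(y)$. On $\mathcal T^\eps$ we have $p_{J_k}\ge\exp(-(W(y_k)+3\ka)|J_k|/\eps)$ for every $k$.

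Let the process deal with the gaps and the pieces in chronological order, as follows.
\begin{itemize}
\item For a gap $J'$, its increments follow those of $\gamma$ on $J'$ to within $\alpha$, during a time $|J'|$. By Lemma \ref{l_comp} and the LDP under $\Q$, this has probability at least
$\exp\big(-\eps^{-1}\int_{J'}M(\dot\gamma(t))\,dt\big)$
for small $\eps$, whatever the starting point and $\omega$.
\item For a piece $J$, it is steered to within $\rho(v)$ of $\xi_J$, then realizes the event in \eqref{frz2}, and then is steered to within $\rho(v)$ of $[\gamma(t+\frac h2)/\eps]$.
\end{itemize}
In both steerings the number $n$ of Lemma \ref{l_steer} is at most $3\delta h/\eps$. By the choice of $\delta$, each has microscopic duration and range at most $\ka h/\eps$, and probability at least $e^{-\ka h/\eps}$.

Since $M(\dot\gamma)$ is integrable, the total cost of the gaps is $o_\ka$. By the strong Markov property and \eqref{wait}, on $\mathcal T^\eps$ the whole programme succeeds with probability at least $e^{-(\mathcal W+o_\ka)/\eps}\prod_jZ_j^\eps$.

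The programme lasts at least $T$, and the steerings delay it by at most $2\ka T$ in total. While the process deals with a piece, it stays within $\alpha_0/4$ of $x$, and so does $\gamma$ on $J$. Hence, for each $u\le T$, the point $X^\eps(u)$ is within $\alpha_0/2$ of $\gamma(u')$ for some $u'$ with $|u-u'|\le3\ka T$. As $\gamma$ is uniformly continuous, $\|X^\eps-\gamma\|<\alpha_0$ if $\ka$ is small.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t_main}
Let conditions \eqref{A1}--\eqref{mix} hold, in continuous or discrete time. Then the averaged law of $X^\eps$ satisfies the large deviation principle in $\mathbf D([0,T];\R^d)$, with the good rate function $I$ given by \eqref{intro_rate}.

More generally, for every $\theta>0$ the function $I_\theta$ has compact sublevel sets, and
\begin{align*}
\limsup_{\eps\to0}\eps\log\bE\big[\PP^\omega(X^\eps\in C)^\theta\big]&\le-\inf_CI_\theta\quad\text{for closed }C\subset\mathbf D,\\
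\liminf_{\eps\to0}\eps\log\bE\big[\PP^\omega(X^\eps\in O)^\theta\big]&\ge-\inf_OI_\theta\quad\text{for open }O\subset\mathbf D.
\end{align*}
\end{theorem}

\begin{proof}
Let $I^\circ(\gamma)<\infty$, and apply Proposition \ref{p_red} with $\Theta=\{\theta\}$. Surround the points $y$ by small macroscopic balls, disjoint from each other and from the $B_j$. By \eqref{mix} and \eqref{local}, the variables $Z_j^\eps$ and the events forming $\mathcal T^\eps$ decouple, up to a factor $e^{o(1/\eps)}$. The probabilities of these events do not depend on $\eps$. Hence (a), (b) and (c) give
\begin{align}
\limsup_{\eps\to0}\eps\log\bE\big[\PP^\omega(\|X^\eps-\gamma\|<\alpha)^\theta\big]&\le-I_\theta(\gamma)+o_\ka,\label{locup}\\
\liminf_{\eps\to0}\eps\log\bE\big[\PP^\omega(\|X^\eps-\gamma\|<\alpha_0)^\theta\big]&\ge-I_\theta(\gamma)+o_\ka .\label{loclow}
\end{align}
Since $\alpha_0$ and $\ka$ are arbitrary, \eqref{loclow} and \eqref{Ibounds} give the lower bound for open sets.

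Let $C$ be closed and $s>0$. The set $C\cap\{I^\circ\le s\}$ is compact. Cover it by finitely many open neighbourhoods for which \eqref{locup} holds with an error as small as we wish. The uncovered part $C'$ of $C$ is closed, and $I^\circ>s$ on it. By Lemma \ref{l_comp} and the LDP under $\Q$,
\begin{equation}\label{tight}
\sup_\omega\PP^\omega(X^\eps\in C')\le\exp\big((C_0T-s/2+o(1))/\eps\big).
\end{equation}
Using $(b_1+\dots+b_n)^\theta\le n^\theta\sum b_m^\theta$ and letting $s\to\infty$, we obtain the upper bound.

Estimate \eqref{locup} and the lower bound for open sets show that $I_\theta$ is lower semicontinuous at every $\gamma$ with $I^\circ(\gamma)<\infty$. At the other points this follows from \eqref{Ibounds}, which also shows that the sublevel sets are relatively compact.
\end{proof}

\section{Large deviations over the medium}\label{s_tail}

For a bounded continuous function $F$ on $\mathbf D$ consider the random variable
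$$
U^\eps=\eps\log\mathbb E^\omega\exp\big(F(X^\eps)/\eps\big).
$$
If time is continuous and $F(\gamma)=f(\gamma(T))$, then $U^\eps$ is the value, at time $T$ and at the starting point, of the solution of
$$
\partial_tu=\int\Lambda\Big(x,x+\eps z,\frac x\eps,\frac x\eps+z\Big)\Big(e^{(u(t,x+\eps z)-u(t,x))/\eps}-1\Big)\nu(dz),\qquad u(0,\cdot)=f .
$$
Define
$$
\mathcal J(\gamma,y)=\sup_{\theta>0}\big(I_\theta(\gamma)-\theta y\big),\qquad\mathcal R(r)=\inf_{\gamma\in\mathbf D}\mathcal J\big(\gamma,F(\gamma)-r\big).
$$
One can think of $\mathcal J(\gamma,y)$ as the price of a medium in which the quenched cost of $\gamma$ is at most $y$. The function $\mathcal R$ is non-negative and non-decreasing.

\begin{theorem}\label{t_tail}
Under the assumptions of Theorem \ref{t_main}, for every $r\in\R$,
$$
-\mathcal R(r+0)\le\liminf_{\eps\to0}\eps\log\bP(U^\eps>r)\le\limsup_{\eps\to0}\eps\log\bP(U^\eps\ge r)\le-\mathcal R(r).
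$$
In particular, $\eps\log\bP(U^\eps\ge r)\to-\mathcal R(r)$ for all but countably many $r$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $R<\mathcal R(r)$ and $\ka>0$. Take $s$ with $\sup F+C_0T-s/2<r$. For each $\gamma$ with $I^\circ(\gamma)\le s$, choose $\theta$ such that $I_\theta(\gamma)-\theta(F(\gamma)-r)>R$. Then choose an open neighbourhood $O_\gamma$ on which $F\le F(\gamma)+\ka/\theta$ and for which \eqref{locup} holds with error at most $\ka$.

Finitely many of these neighbourhoods, say $n$, cover $\{I^\circ\le s\}$. By \eqref{tight}, their complement contributes less than $\frac12e^{r/\eps}$ to $e^{U^\eps/\eps}$ for small $\eps$. So $U^\eps\ge r$ implies that, for one of them,
$$
\PP^\omega(X^\eps\in O_\gamma)\ge\frac1{2n}\exp\big((r-F(\gamma)-\ka/\theta)/\eps\big).
$$
By Markov's inequality with exponent $\theta$, this has probability at most $\exp((-R+2\ka+o(1))/\eps)$.

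\smallskip
\emph{Lower bound.} We do not know that $I_\theta$ is differentiable in $\theta$, so we first pass to blocks of fixed size. Let $b>0$. Take $\gamma$ such that $\mathcal J:=\mathcal J(\gamma,y)<\infty$, where $y=F(\gamma)-r-3b$. It suffices to show that the lower limit is at least $-\mathcal J$. Choose $\alpha_0$ such that $F\ge F(\gamma)-b$ on the $\alpha_0$-ball around $\gamma$. Then $U^\eps>r$ whenever
\begin{equation}\label{goal}
-\eps\log\PP^\omega(\|X^\eps-\gamma\|<\alpha_0)<y+2b .
\end{equation}

Put $\theta_0=(\mathcal J+2)/b$, so that $I_{\theta_0}(\gamma)-\theta_0(y+b)\le-2$. Let $\Theta$ be a grid in $(0,\theta_0]$ of small mesh $\mu$, containing $\theta_0$. Apply Proposition \ref{p_red}. Then apply \eqref{chain} to each $Z_j^\eps$, with $\sigma\le\ka/2$ and a large fixed block length $\ell$. This produces $K_j=\lceil\ell_j/(\eps\ell)\rceil$ blocks inside $B_j/\eps$. Denote their localized variables by $\tilde Z_{jk}$. If $\ell$ is large enough, then on $\mathcal T^\eps$ the left-hand side of \eqref{goal} is at most $S^\eps+o_\ka$, where
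$$
S^\eps=\mathcal W-\eps\sum_j\sum_{k=1}^{K_j}\log\tilde Z_{jk}.
$$
Again for large $\ell$, \eqref{mix} shows that the joint law of the $\tilde Z_{jk}$ and of the indicator of $\mathcal T^\eps$ is at least $e^{-\ka/\eps}$ times the product of their laws. Also $\bP(\mathcal T^\eps)\ge e^{-o(1/\eps)}$.

Under the product law $\bP^\otimes$ the variables $\log\tilde Z_{jk}$ are independent, identically distributed for each $j$, and bounded by \eqref{plow}. Thus $-\eps\log\bE^\otimes e^{-\theta S^\eps/\eps}$ converges, for all real $\theta$, to the smooth, concave, non-decreasing function
$$
g(\theta)=\theta\mathcal W-\sum_j\frac{\ell_j}\ell\log\bE\,\tilde Z_{j1}^\theta .
$$
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ},
\begin{equation}\label{GE}
\liminf_{\eps\to0}\eps\log\bP^\otimes\big(S^\eps<y+\tfrac32b\big)\ge-\sup_{\theta\ge0}\big(g(\theta)-\theta(y+b)\big).
\end{equation}

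By Propositions \ref{p_Phi}(i) and \ref{p_red}(a), $g(\theta)\le I_\theta(\gamma)+o_\ka$ on $\Theta$ if $\ell$ is large. The function $\theta\mapsto I_\theta(\gamma)$ is concave, non-decreasing and between $0$ and $C\theta$, hence $C$-Lipschitz. Since $g$ is monotone,
$$
g(\theta)-\theta(y+b)\le\mathcal J+C\mu+o_\ka\qquad\text{on }[0,\theta_0].
$$
The left-hand side is concave, vanishes at $0$, and is negative at $\theta_0$ for small $\ka$. So it is negative for $\theta>\theta_0$.

Therefore the right-hand side of \eqref{GE} is at least $-\mathcal J-C\mu+o_\ka$. For small $\ka$, the event $\mathcal T^\eps\cap\{S^\eps<y+\frac32b\}$ implies \eqref{goal}. It remains to let $\ka\to0$ and then $\mu\to0$.
\end{proof}

\section{Properties of the rate function}\label{s_prop}

Introduce the Lagrangians
$$
L_\theta(x,v)=|v|\,\Phi_\theta(x,v)\quad(v\ne0),\qquad L_\theta(x,0)=\theta W(x).
$$
By concavity $L_\theta/\theta$ is non-increasing in $\theta$. Put $L=L_1$ and $L_\infty=\lim_{\theta\to\infty}L_\theta/\theta$. Then $L_\infty\le L$, with equality at $v=0$.

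\begin{theorem}\label{t_prop}
Let $\gamma$ be absolutely continuous, with $\gamma(0)=x_0$.
\begin{enumerate}
\item[\rm(i)] If almost every point of the trace is visited once, then $I(\gamma)=\int_0^TL(\gamma,\dot\gamma)\,dt$. If $\gamma$ consists of $n$ repetitions of a closed curve $\gamma_0$ with this property, then $I(\gamma)=\int L_n(\gamma_0,\dot\gamma_0)\,dt$.
\item[\rm(ii)] If $d\ge2$, then $L(x,\cdot)$ and $L_\infty(x,\cdot)$ are convex, and
$$
\int_0^TL_\infty(\gamma,\dot\gamma)\,dt\le I(\gamma)\le\int_0^TL(\gamma,\dot\gamma)\,dt .
$$
\end{enumerate}
Suppose, in addition, that $d\ge2$ and that $\Lambda$ does not depend on the slow variables.
\begin{enumerate}
\item[\rm(iii)] Under the averaged law, $X^\eps(T)$ satisfies the LDP with the convex rate function $z\mapsto TL((z-x_0)/T)$.
\item[\rm(iv)] The functional $I$ has the form \eqref{action}, for some Lagrangian, if and only if $L\equiv L_\infty$.
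\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use \eqref{area}, and note that $\Phi(x,(v,\dots,v))=\Phi_n(x,v)$ when $v$ is repeated $n$ times.

(ii) The inequalities follow from \eqref{area} and Proposition \ref{p_Phi}(iii),(iv). In the same way $I_\theta\le\int L_\theta$.

Now apply Theorem \ref{t_main} to the medium frozen at $x$. Consider paths that alternate more and more rapidly between velocities $v$ and $w$, in the proportions $\lambda$ and $1-\lambda$. They converge to the straight path with velocity $\lambda v+(1-\lambda)w$. The lower semicontinuity of $I_\theta$ gives
$$
L_\theta(x,\lambda v+(1-\lambda)w)\le\lambda L_\theta(x,v)+(1-\lambda)L_\theta(x,w).
$$
It also shows that $L_\theta(x,\cdot)$ is lower semicontinuous. Convexity passes to the limit $L_\infty$.

(iii) By the contraction principle and (i), it suffices to prove that $I(\gamma)\ge TL((z-x_0)/T)$ whenever $\gamma(T)=z$. We erase the loops of $\gamma$. Consider the closed sets $\mathcal K\subset[0,T]$ that contain $0$ and $T$, and such that $\gamma$ takes equal values at the ends of each complementary interval. By compactness and the continuity of $\gamma$, this class is closed under intersections of chains. So it has a minimal element $\mathcal K$.

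If $s<t$ lie in $\mathcal K$ and $\gamma(s)=\gamma(t)$, minimality gives $\mathcal K\cap(s,t)=\emptyset$. Hence $\gamma$ is injective on $\mathcal K$ outside a countable set. By Proposition \ref{p_Phi}(iii) and \eqref{area},
$$
I(\gamma)\ge\int_{\mathcal K}L(\dot\gamma)\,dt+\int_{[0,T]\setminus\mathcal K}L_\infty(\dot\gamma)\,dt .
$$
On each complementary interval $\dot\gamma$ has mean zero, and $L_\infty$ is convex and finite near $0$. So the last integral is at least $(T-|\mathcal K|)L_\infty(0)=(T-|\mathcal K|)L(0)$. Therefore $I(\gamma)\ge\int_0^TL(\dot\gamma\mathbf 1_{\mathcal K})\,dt$. Since $\int_{\mathcal K}\dot\gamma\,dt=z-x_0$, Jensen's inequality completes the proof.

(iv) If $L\equiv L_\infty$, use (ii). Otherwise $L_n(v)<nL(v)<\infty$ for some $n$ and some $v\ne0$. Take a small triangle with a vertex at $x_0$. Run one side with velocity $v$, and the other two so slowly that $L$ is finite. Let $\gamma^{(k)}$, $k\le n$, go $k$ times around it and then rest at $x_0$.

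If $I$ had the form \eqref{action}, then $I(\gamma^{(k)})$ would be an affine function of $k$. But \eqref{rate} gives
$I(\gamma^{(n)})-I(\gamma^{(0)})<n\big(I(\gamma^{(1)})-I(\gamma^{(0)})\big)$,
because $L_n\le nL$ on all three sides, with strict inequality on one.
\end{proof}

\begin{remark}\rm
In a deterministic medium $a_1(\ell,\delta)$ is additive in the passages. By Proposition \ref{p_Phi}(i), so is $\Phi$. Then $I=\int L(\gamma,\dot\gamma)\,dt$ in every dimension, and Theorem \ref{t_main} gives back the LDP of \cite{PPZ} for continuous locally periodic coefficients.
\end{remark}

The two examples below show that $L\not\equiv L_\infty$ for the standard random media. In both of them $d\ge2$.

\medskip\noindent
{\bf Example 1.} Consider the discrete time nearest neighbour walk on $\Z^d$ with i.i.d.\ uniformly elliptic transition probabilities $\omega(\xi,\cdot)$. For every unit lattice vector $e$,
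\begin{equation}\label{explicit}
L_\theta(e)=-\log\bE\,\omega(0,e)^\theta .
\end{equation}
Indeed, by Theorem \ref{t_main}, $L_\theta(e)$ is the limit as $\delta\to0$ of the decay rate in $m$ of the $\theta$-th moment of the quenched probability that $|Y_k-ke|<\delta m$ for all $k\le m$. The straight path gives the inequality $\le$ in \eqref{explicit}.

Conversely, a path in this tube has at most $\delta m$ steps other than $e$. So there are at most $e^{c(\delta)m}$ such paths, where $c(\delta)\to0$ as $\delta\to0$. Each of them makes at least $(1-\delta)m$ steps $e$ from distinct sites, namely its first crossings of successive hyperplanes. The $\theta$-th moment of its probability is thus at most $(\bE\,\omega(0,e)^\theta)^{(1-\delta)m}$. This proves \eqref{explicit}.

In particular $L_2(e)<2L(e)$ unless $\omega(0,e)$ is constant. So the averaged rate function has the form \eqref{action} if and only if the environment is deterministic.

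\medskip\noindent
{\bf Example 2.} Let time be continuous, $\G=\R^d$, and let $\nu$ have a compactly supported density satisfying \eqref{A2}. Let
$$
\Lambda=\lambda(\xi)=\sum_{k\in\Z^d}\lambda_k\,\chi(\xi-k).
$$
Here $\chi\ge0$ is continuous and compactly supported, $\sum_k\chi(\xi-k)=1$, and the $\lambda_k$ are i.i.d.\ and take two values $0<\lambda^-<\lambda^+$, both with positive probability. Let $L^+$ be the Lagrangian of the constant medium $\lambda^+$.

In the constant medium, for any $v$ and $\ka$ there is $R$ such that $|Y_u-uv|\le R$ on $[0,t]$ with probability at least $e^{-(L^+(v)+\ka)t}$ for large $t$. To see this, tilt the process so that its mean velocity is $v$, and confine the tilted process by the invariance principle and the Markov property. The event that $\lambda=\lambda^+$ in the $R$-neighbourhood of the segment $[0,tv]$ has probability at least $e^{-Ct}$, with $C=C(R,v)$. Hence $L_\theta(v)\le\theta(L^+(v)+\ka)+C$, and so $L_\infty\le L^+$.

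On the other hand, the density of the quenched law with respect to the law in the constant medium is at most $e^{(\lambda^+-\lambda^-)t}\prod_{\rm jumps}\lambda(Y_{u-})/\lambda^+$. The jumps are bounded. So a path that travels a distance $|v|t/2$ jumps from at least $c|v|t-1$ points at which the values of $\lambda$ are independent, with $c>0$ independent of $v$. Put $q=\bE\lambda_0/\lambda^+<1$. Averaging the density and using Theorem \ref{t_main}, we get
$$
L(v)\ge L^+(v)+c|v|\log(1/q)-(\lambda^+-\lambda^-).
$$
Thus $L(v)>L_\infty(v)$ for all large $|v|$, and the averaged rate function of this convolution type process is not of the form \eqref{action}.

\end{document}
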